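# A short proof of the Passeggi–Pirán criterion for annular chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Passeggi and Pirán proved that a conservative homeomorphism of the open annulus has a Birkhoff instability region, and hence a rotational horseshoe, when an orbit joins two disks that rotate differently for a few iterates. We give one short proof of both versions of their theorem, with the same constants and conclusions. The region is defined in a single step. The proof uses no circloids, ends-connectors or disk chains, and it shows that several hypotheses can be dropped.

## 1. Introduction

Let $\mathbb A=\mathbb R/\mathbb Z\times\mathbb R$, with covering map $\pi:\mathbb R^2\to\mathbb A$ and deck translation $T(x,y)=(x+1,y)$. Let $f$ be a homeomorphism of $\mathbb A$ isotopic to the identity, and let $F$ be a lift. We extend $f$ to $S^2=\mathbb A\cup\{\pm\infty\}$, fixing the two *poles* $\pm\infty$.

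A rational $p/q$ is *realized* in a set $I$ if $F^qz=T^pz$ for some $z\in\pi^{-1}I$. The ends of an invariant open annulus are *Birkhoff related* if the forward orbit of every neighborhood of either end meets every neighborhood of the other. If two different rationals are also realized in the annulus, it is an *instability region*. The ends of $\mathbb A$ are *strongly non-related* if they have disjoint neighborhoods such that the forward orbit of each misses the other. An *area* is a Borel measure on $\mathbb A$ that is finite on compact sets and positive on nonempty open sets. (Both properties are implicit in [PP], and [CLP] states the result for area forms.)

Two closed disks $U_0,U_1\subset\mathbb A$ form an *$n$-disjoint pair* if:

- $\operatorname{Int}U_i$ meets its image and $\bigcup_{k=0}^nf^kU_i$ lies in an open disk, for $i=0,1$;
- $f^kU_0\cap f^lU_1=\emptyset$ for $1\le k,l\le n$.

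For a lift $\tilde U_i$ there is then a unique integer $\rho_i$ with $F\tilde U_i\cap T^{\rho_i}\tilde U_i\neq\emptyset$. The *rotational difference* is $\rho=\rho_1-\rho_0$. One disk *visits* the other if the forward orbit of its interior meets the interior of the other.

**Theorem 1** (Passeggi–Pirán [PP, Theorems A and B]). *Let $U_0,U_1$ be an $n$-disjoint pair with $n\rho\ge3$. Assume one of the following.*

- **(A)** *$f$ is non-wandering and $U_0$ visits $U_1$.*
- **(B)** *$f$ preserves an area, each disk visits the other, and the ends of $\mathbb A$ are Birkhoff related or strongly non-related.*

*Then there is an instability region $I$ that meets $U_0$ and $U_1$ and contains a rotational horseshoe for a power of $f$. For the lift with $\rho_0=0$, every rational in $(1/n,\rho-1/n)$ is realized in $I$, and the rotation set of $\overline I$ contains $[1/n,\rho-1/n]$.*

The condition $n\rho\ge3$ is the union of the three cases in [PP]: $n\ge3,\rho\ge1$; $n\ge2,\rho\ge2$; and $n\ge1,\rho\ge3$.

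### Previous work

Le Calvez and Tal [LT] showed that instability regions carry horseshoes. Passeggi and Tal [PT] obtained rotational chaos in case (A) when each disk contains a fixed point. Theorem 1 removes the fixed points and locates the region. It is applied to the driven pendulum in [CLP].

To our knowledge the only earlier proof is in [PP, §§4–6]. That proof constructs "ends-connectors" to control cross-sections, and shows that invariant circloids have a single rotation number, using realization theorems for continua. It then analyzes extremal circloids, separately for (A) and (B), and builds two kinds of periodic disk chains. None of these steps is needed below.

### What is new

Let $G$ be a lift of a power of $f$, and let $n\ge1$. A path-connected set $X\subset\mathbb R^2$ is **$n$-slow for $G$** if $GX\cap X\ne\emptyset$ and the path-connected set
$$V=X\cup GX\cup\dots\cup G^nX$$
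is disjoint from $T^jV$ for all $j\neq0$.

An open set $W\subset S^2$ is **one-sided** if it contains one pole and its closure misses the other. The only form of conservativity we use is:

> **(C)** If $W$ is one-sided, $k\neq0$ and $f^kW\subset W$, then $f^k\overline W=\overline W$.

**Theorem 2.** *For $i=0,1$, let $\rho_i\in\mathbb Z$ and let $D_i\subset\mathbb R^2$ be open and $n_i$-slow for $T^{-\rho_i}F$. Suppose that*
$$a:=\rho_0+1/n_0\ <\ b:=\rho_1-1/n_1 .$$
*Assume one of the following.*

1. *The ends of $\mathbb A$ are Birkhoff related.*
2. *$f$ satisfies (C), and some orbit meets both $\pi D_0$ and $\pi D_1$.*

*Then there is an invariant essential open annulus $I$ with Birkhoff related ends that meets $\pi D_0$ and $\pi D_1$, and every rational in $(a,b)$ is realized in $I$.*

The main contribution is the proof, but the hypotheses are also weaker. The two sets need not be disjoint, and $n_0$ may differ from $n_1$. Case 1 needs no invariant measure and no visits. Case 2 covers every area-preserving map with zero flux, with no assumption on the ends.

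### Results we cite

Apart from plane topology and two basic facts on prime ends (§3), Theorem 2 uses the following.

- **Brouwer** (see [F]). An orientation-preserving homeomorphism of the plane with a periodic point has a fixed point.
- **Guillou–Sauzet** [G, Theorem 0.1]. Let $h$ be a homeomorphism of the open annulus, isotopic to the identity, with a fixed point free lift $H$. Then either some essential simple closed curve is disjoint from its image, or some properly embedded line joining the two ends lifts to a Brouwer line. In the latter case $H$ maps one side of the lifted line into itself.

To pass from the region to the horseshoe we use the same external result as [PP], in the same form.

- **Le Calvez–Tal** [LT, Proposition D]. An instability region contains a rotational horseshoe for a power of the map.

The wording in [LT] is "topological horseshoe". For the rotational form, compare [PT, §1] and, on the closed annulus, [AT]. Theorem 2 does not depend on this result.

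Several ideas are borrowed. Playing conservativity against outermost crosscuts comes from [KLN] and [PP], and Proposition 3 is a version of [PP, Theorem 4.1] with a new proof. Building invariant sets from neighborhoods of the ends is Birkhoff's method. Closing orbits by perturbation is due to Franks [F]. Lemma 8 follows the pattern of [BCL]. The collars and Step 1 of Proposition 9 have counterparts in [PP, §6.3].

## 2. Theorem 2 implies Theorem 1

Choose $F$ with $\rho_0=0$, and put $D_i=\operatorname{Int}\tilde U_i$ and $n_i=n$. The set $\bigcup_{k=0}^n(T^{-\rho_i}F)^kD_i$ is connected and projects into an open disk, so it is disjoint from its translates. Thus $D_i$ is $n$-slow for $T^{-\rho_i}F$. Also $a=1/n<b=\rho-1/n$.

If the ends of $\mathbb A$ are Birkhoff related, case 1 applies. Otherwise we must check (C). Let $W$ be one-sided with $f^kW\subset W$. It suffices to show that the open set $W'=W\setminus f^k\overline W$ is empty.

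Suppose $f$ is non-wandering. If $W'\ne\emptyset$, then by induction some orbit visits $W'$ at $|k|+1$ different times. Two of these times agree modulo $k$. This is impossible, since $W'$ is wandering for $f^k$.

Suppose $f$ preserves an area $\lambda$ and the ends are strongly non-related. Consider the flux $\int(1_A-1_{fA})\,d\lambda$, where $A$ is a Borel neighborhood of $+\infty$ that misses a neighborhood of $-\infty$. It does not depend on $A$, because two such sets differ by finite area. The forward orbit of a small neighborhood of $+\infty$ shows that the flux is $\ge0$. The complement of the forward orbit of a small neighborhood of $-\infty$ shows that it is $\le0$. So $f$ has zero flux, and hence so does $f^k$. This gives $\lambda(W\setminus f^kW)=0$, so $W'=\emptyset$.

Theorem 2 now gives the instability region $I$ and its periodic orbits. The rotation set of $\overline I$ is closed, so it contains $[a,b]$. The Le Calvez–Tal theorem, applied to $f|_I$, gives the horseshoe. ∎

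## 3. The rotation number of a cut

In §3 and §4 we assume (C).

A **cut** is a partition $S^2=B\sqcup L$ into two connected invariant sets, its *sides*, with $B$ one-sided. Each side is thus a neighborhood of one pole. A cut **splits** a set if both sides meet that set.

Since $L$ is connected, $B$ is a disk. Lifting its Riemann map identifies $\tilde B=\pi^{-1}B$ with a half-plane, on which $T$ acts as the unit translation. We use two standard facts on prime ends [M, §17], [KLN].

- $F$ extends to a homeomorphism of the closed half-plane. On the boundary line $\mathbb R$ it lifts an orientation-preserving circle homeomorphism. Its translation number $\tau$ is the *rotation number of the cut*.
- A path in $\tilde B$ that converges to a point of $\mathbb R^2\setminus\tilde B$ converges in the closed half-plane to a point of $\mathbb R$, its **foot**. Paths converging to different points have different feet.

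**Proposition 3.** *Let $X$ be compact and $n$-slow for $T^{-p}F^q$, where $q\geq 1$. If a cut splits $\pi X$, then $|q\tau-p|\le1/n$.*

By symmetry we assume $+\infty\in B$. The proof uses one dynamical lemma and one topological lemma. The first says that among finitely many consecutive iterates of a set, the first and the last are visible from $+\infty$.

**Lemma 4.** *Let $G$ be a lift of $g=f^k$, $k\ne0$, and let $m\ge1$. Let $Z\subset\tilde B$ be nonempty, bounded in $\mathbb R^2$, and closed in $\tilde B$. Let $W$ be the component of $+\infty$ in $B\setminus\pi(Z\cup GZ\cup\dots\cup G^mZ)$. Then the closure of $\pi^{-1}W$ meets both $Z$ and $G^mZ$.*

*Proof.* The set $W$ is open and one-sided. Suppose $\overline W$ misses $\pi Z$. Then the boundary of $W$ in $B$ lies in $\pi(GZ\cup\dots\cup G^mZ)$. The connected set $gW\subset B$ misses this union and contains $+\infty$, so $gW\subset W$. By (C), $g\overline W=\overline W$. Hence $\overline W$ misses every $g^i\pi Z$, and $W$ has no boundary in $B$. So $W=B$, contradicting $Z\ne\emptyset$.

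For the other assertion, replace $(Z,G)$ by $(G^mZ,G^{-1})$. ∎

A **ray** is an embedded half-line in $\mathbb R^2$ whose origin is outside $\tilde B$, whose other points are in $\tilde B$, and whose height tends to $+\infty$. It has a foot, and it divides $\tilde B$ into a left side and a right side. It **starts in $X$** if a nontrivial initial segment lies in $X$. We obtain rays as follows.

> **(R)** Let $X\not\subset\tilde B$ be path-connected, and let $\gamma$ be a path in $\tilde B$ from a point $z\in X$ to $+\infty$. Follow a path $\delta$ in $X$ from $z$ until it first leaves $\tilde B$. Erasing loops from $\delta\cup\gamma$ gives a ray that starts in $X$ and has the same foot as $\delta$.

For disjoint compact path-connected sets $X,Y\subset\mathbb R^2$, let $E(X,Y)\subset\mathbb R$ be the set of feet of rays that start in $X$ and miss $Y$. Rays with different origins have different feet, so $E(X,Y)\cap E(Y,X)=\emptyset$.

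**Lemma 5.** *There are no $t_1<t_2<t_3<t_4$ with $t_1,t_3\in E(X,Y)$ and $t_2,t_4\in E(Y,X)$.*

*Proof.* Join the rays with feet $t_1,t_3$ high above $X\cup Y$. This gives a path $\sigma$ through $\tilde B$ that has both ends in $X$ and misses $Y$. Likewise $t_2,t_4$ give a path $\sigma'$ that has both ends in $Y$ and misses $X$. Perturb them away from their ends to make them transverse. In the closed half-plane their ends alternate, so they cross an odd number of times.

Now close $\sigma$ by a path in $X$, and $\sigma'$ by a path in $Y$. This creates no new intersections between them. But two loops in the plane cross an even number of times. ∎

*Proof of Proposition 3.* Replacing $f$ by $f^q$ and $F$ by $T^{-p}F^q$, we may assume that $X$ is $n$-slow for $F$. Suppose $\tau>1/n$; the case $\tau<-1/n$ is its mirror image. Then $H=T^{-1}F^n$ moves every point of $\mathbb R$ to the right. Put $V=\bigcup_{i=0}^nF^iX$ and $Y=HX$. Since $Y\subset T^{-1}V$, the sets $X$ and $Y$ are disjoint.

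*Step 1: there are $u\in E(Y,X)$ and $s\in E(X,Y)$ with $u<s$.*

Apply Lemma 4 with $Z=X\cap\tilde B$, $G=F$ and $m=n$. The set $\pi^{-1}W$ misses all translates of $V$. Its closure contains a point of $X\cap\tilde B$ and a point of $F^nX\cap\tilde B$. Neither point lies in the closed set $TV\cup T^{-1}V$, so both can be joined to $+\infty$ in $\tilde B$ avoiding that set.

By (R), there are rays starting in $X$ and in $F^nX$ that miss $TV\cup T^{-1}V$. Call their feet $s$ and $t$. Then
$$s,t\in E(V,TV),\qquad s+1,t+1\in E(TV,V).$$
In particular $t\neq s+1$, and Lemma 5 excludes $s<s+1<t<t+1$. So $u=t-1$ is less than $s$. The first ray misses $Y$, and the $T^{-1}$-translate of the second starts in $Y$ and misses $X$. This proves Step 1.

*Step 2: $E(X,Y)$ contains a point $u'<u$.*

Let $\beta$ be a ray with foot $u$ that starts in $Y$ and misses $X$. It divides $X\cap\tilde B$ into a left part $X^\ell$ and a right part $X^r$, both closed in $\tilde B$. The ray $H^{-1}\beta$ starts in $X$ and has foot less than $u$, so $X^\ell\ne\emptyset$.

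Apply Lemma 4 with $Z=X^\ell$, $G=H$ and $m=1$. As in Step 1, some point of $X^\ell$ can be joined to $+\infty$ in $\tilde B\setminus HX^\ell$. By (R), there is a ray $\alpha$ that starts in $X$ and misses $HX^\ell$. The path $\delta$ in (R) stays to the left of $\beta$ and does not end at its origin, so the foot $u'$ of $\alpha$ satisfies $u'<u<Hu$.

Thus $\alpha$ begins to the left of $H\beta$. The set $HX^r$ lies to the right of $H\beta$, and $H\beta$ itself misses $Y$. Follow $\alpha$ until it first meets $H\beta$ in $\tilde B$, if it does, and then follow $H\beta$. The resulting ray misses all of $Y$. Hence $u'\in E(X,Y)$.

*Step 3: conclusion.*

Repeat Step 2 for the point $s$, exchanging $X$ with $Y$, $H$ with $H^{-1}$, and left with right. This gives $s'\in E(Y,X)$ with $s'>s$. Then $u'<u<s<s'$ contradicts Lemma 5. ∎

## 4. The annulus

In case 1 of Theorem 2 we take $I=\mathbb A$. This section constructs $I$ in case 2. Put
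$$O_i=\bigcup_{k\in\mathbb Z}f^k(\pi D_i),\qquad J_i=[\rho_i-1/n_i,\ \rho_i+1/n_i].$$
Each $O_i$ is open, connected and invariant, and $O_0\cap O_1\neq\emptyset$. The intervals $J_0$ and $J_1$ are disjoint, and $(a,b)$ is the gap between them.

A cut that splits $O_i$ also splits $\pi D_i$, since its sides are invariant. Take a path in $D_i$ through points over both sides and through a pair $z,\,T^{-\rho_i}Fz$. Its image is compact and $n_i$-slow. So Proposition 3 gives:
$$\text{a cut that splits }O_i\text{ has }\tau\in J_i.\tag{1}$$

In particular, no cut splits both $O_0$ and $O_1$. Hence every cut has exactly one side disjoint from $O_0\cap O_1$. We call it an **outer side**.

**Definition of $I$.** Let $K^\pm$ be the closure of the union of $\{\pm\infty\}$ and all outer sides containing $\pm\infty$. These are invariant continua disjoint from $O_0\cap O_1$. Put $K=K^+\cup K^-$, fix $x\in O_0\cap O_1$, and let $I$ be the component of $x$ in $S^2\setminus K$.

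Clearly $I$ meets $O_0$ and $O_1$. We will produce cuts by the following remark.

> **(∗)** Let $M$ be an invariant continuum that is a neighborhood of one pole and misses the other. Then the component of the other pole in $S^2\setminus M$ is the open side of a cut, whose closed side contains $M$.

**Lemma 6.** *$I$ contains an essential loop.*

*Proof.* Suppose not. Then the components of $\pi^{-1}I$ are the pairwise disjoint translates of one component $\tilde I$.

*Step 1: $I$ is periodic.* Since $f$ permutes the components of $S^2\setminus K$, this is clear if $f$ is non-wandering, or if $I$ contains some $O_i$. Otherwise each $O_i$ meets $\partial I\subset K$, and so, being open, it meets an outer side $M_i$.

If $M_0$ and $M_1$ contain the same pole, apply (∗) to $\overline{M_0\cup M_1}$. The closed side of the resulting cut meets both $O_0$ and $O_1$. Its open side therefore misses one of them, and is an outer side containing the other pole.

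In any case there are outer sides $M^+\ni+\infty$ and $M^-\ni-\infty$. The orbit of $I$ misses both, so $W=\operatorname{Int}M^+\cup\bigcup_{k\ge0}f^kI$ is one-sided. If $I$ were not periodic, we would have $fW\subset W\setminus I$, contradicting (C).

*Step 2: a very slow set.* By Step 1, some $H=T^{-p}F^q$ with $q\ge1$ preserves $\tilde I$. Choose $i$ with $p/q\notin J_i$. Then $O_i\not\subset I$, since otherwise $T^{-\rho_i}F$ would preserve $\tilde I$, forcing $p/q=\rho_i$.

Follow a path in $O_i$ from $x$ until it first leaves $I$. Lift it to a path from $\tilde x\in\tilde I$ to a point $y$; thus $\pi y\in K\cap O_i$. Add a path in $\tilde I$ from $\tilde x$ to $H\tilde x$, and call the union $X_0\subset\tilde I\cup\{y\}$.

We claim that $X_0$ is $m$-slow for $H$, for every $m$. The set $\tilde I$ is $H$-invariant, disjoint from its translates, and disjoint from $\pi^{-1}K$. So the claim can fail only if $H^ly=T^jy$ for some $l$ and some $j\ne0$. In that case both $y$ and $T^{2j}y=H^{2l}y$ are accessible from $\tilde I$. An arc joining them through $\tilde I$ projects to a simple closed curve of degree $2j$ in $\mathbb A$, which is impossible.

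*Step 3: contradiction.* Fix $m$ with $1/m<\operatorname{dist}(p/q,J_i)$. If $\Delta$ is a small enough closed disk centered at $y$, then $\pi\Delta\subset O_i$ and, by compactness, $X=X_0\cup\Delta$ is still $m$-slow for $H$.

Since $\pi y\in K$, some outer side meets $\pi\Delta$. It does not contain $x$, so its cut splits both $O_i$ and $\pi X$. By (1), $\tau\in J_i$. By Proposition 3, $|\tau-p/q|\le1/m$. This contradicts the choice of $m$. ∎

**Lemma 7.** *$I$ is an invariant essential annulus with Birkhoff related ends, and it meets $\pi D_0$ and $\pi D_1$.*

*Proof.* An essential loop in $I$ separates $K^+$ from $K^-$, and every component of $S^2\setminus I$ meets $\partial I\subset K$. So $S^2\setminus I$ has exactly two components $L^\pm\supset K^\pm$, and $I$ is an essential annulus.

The set $K^+\cup I\cup K^-$ is connected and contains both poles. Hence no other component of $S^2\setminus K$ contains an essential loop. It follows that $I$, $L^+$ and $L^-$ are invariant. Since $I$ meets $O_i$, it meets $\pi D_i$.

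Let $N^\pm\supset L^\pm$ be disjoint open disks bounded by essential circles in $I$. The sets $N^\pm\cap I$ of this kind form neighborhood bases of the ends of $I$. Suppose that the forward orbit of $N^+\cap I$ misses $N^-\cap I$; the other direction is symmetric. Then $W=\bigcup_{k\ge0}f^kN^+$ misses $N^-$. By (C), $\overline W$ is an invariant continuum. By (∗), there is a cut with $N^+$ in one side and $N^-$ in the other. Both sides meet $I$, yet the outer side lies in $K$. This is a contradiction. ∎

## 5. Periodic orbits

It remains to realize the rationals of $(a,b)$ in $I$. Condition (C) is no longer needed.

**Collars.** Suppose $K^\pm$ meets some $O_i$. Then $K^\pm$ is not just a pole, so it contains an outer side. Hence $L^\pm$ and its complement form a cut. This cut splits $O_i$, so its rotation number lies in $J_i$ by (1). Attach its circle of prime ends $S$ to the corresponding end of $I$. Then glue on a *collar* $S\times[0,\infty)$, where $f$ acts as the product of the circle map and the identity.

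Do this only at those ends for which $K^\pm$ meets $O_0\cup O_1$. In case 1, attach nothing. We obtain an open annulus $\hat I\supset I$ and a homeomorphism of it isotopic to the identity. From now on $f,F,T,\pi$ refer to $\hat I$ and its universal cover. By construction:

> **(2)** Each collar has rotation number outside $(a,b)$. Either $\pi D_0\subset I$ or some collar has rotation number $\le a$. Either $\pi D_1\subset I$ or some collar has rotation number $\ge b$.

For a lift $G$ of a homeomorphism of $\hat I$, let $R(G)\subset[-\infty,\infty]$ be the set of limits $\lim j_m/k_m$, where $k_m\to+\infty$ and $G^{k_m}Q\cap T^{j_m}Q\ne\emptyset$ for some compact set $Q$ independent of $m$. The next lemma is a form of the Poincaré–Birkhoff theorem.

**Lemma 8.** *Let $g$ be a homeomorphism of $\hat I$ equal to $f$ outside a compact subset of $I$, and let $G$ be a lift. Suppose the ends of $I$ are Birkhoff related for $g$. Then $R(G)\neq\emptyset$, and $T^{-p}G^q$ has a fixed point whenever $\inf R(G)<p/q<\sup R(G)$.*

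*Proof.* We first show that every essential simple closed curve $\gamma\subset\hat I$ meets $g^q\gamma$, for every $q\ge1$. If $\gamma$ meets a collar, then $\gamma$ and $g^q\gamma$ reach the same maximal depth in that collar, so they cannot be disjoint. If $\gamma\subset I$ and $\gamma\cap g^q\gamma=\emptyset$, then $g^q$ maps one component $A$ of $I\setminus\gamma$ into itself. The forward orbit $A\cup\dots\cup g^{q-1}A$ then misses a neighborhood of the other end of $I$, contrary to hypothesis.

Taking a compact set $Q$ that projects onto $\gamma$, we get $R(G)\ne\emptyset$.

Suppose $T^{-p}G^q$ has no fixed point. By Guillou–Sauzet, it maps one side $P$ of a lifted line into itself, where the line joins the two ends of $\hat I$. Say $P$ is the right side, so $TP\subset P$. Given a compact set $Q$, choose $c$ with
$$Q\cup GQ\cup\dots\cup G^{q-1}Q\subset T^{-c}P\setminus T^cP.$$
For $k\ge0$ we have $G^kQ\subset T^{p\lfloor k/q\rfloor-c}P$, while $T^jQ$ misses $T^{j+c}P$. So $G^kQ\cap T^jQ\ne\emptyset$ implies $j>p\lfloor k/q\rfloor-2c$. Hence $\inf R(G)\ge p/q$. If $P$ is the left side, the same argument gives $\sup R(G)\le p/q$. ∎

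**Proposition 9.** *$\inf R(F)\le a$ and $\sup R(F)\ge b$.*

*Proof.* By symmetry it suffices to prove the first inequality. Normalize $\rho_0=0$, write $n=n_0$, and suppose that $\inf R(F)>1/n$. The rotation number of any collar belongs to $R(F)$, so (2) gives $\pi D_0\subset I$.

Shrink $D_0$ to a connected open set $D$ with compact closure in $D_0$ and with $FD\cap D\ne\emptyset$. Put $U=\pi D$ and $V=\bigcup_{i=0}^nF^iD$. A *perturbation* is a map $G=\Phi F$, where $\Phi$ is a compactly supported homeomorphism of $D$, extended $T$-equivariantly to $\pi^{-1}U$ and by the identity elsewhere.

*Step 1: for every perturbation $G$, the map $T^{-1}G^n$ has no fixed point.*

Suppose $G^nz=Tz$. If the $G$-orbit of $z$ misses $\pi^{-1}U$, it is an $F$-orbit. Then $1/n\in R(F)$, contrary to our assumption. So, after iterating and translating, we may assume $z\in D$. Since $V\cap\pi^{-1}U=D$, induction gives $G^iD\subset D\cup\dots\cup F^iD$ for $i\le n$. Hence $G^nz=Tz$ lies in $V\cap TV$, which is empty.

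*Step 2: $f^kU\cap U\ne\emptyset$ for only finitely many $k\ge1$.*

Suppose not. Since $\inf R(F)>1/n$, there are $k\ge1$, $j\in\mathbb Z$ and $y\in D$ with
$$F^ky\in T^jD,\qquad nj\ge k.$$
Choose them with $k$ minimal. Then $j\ge1$, so $k>1$ by slowness. Moreover $F^ly\notin\pi^{-1}U$ for $0<l<k$. Otherwise this return would split into two shorter returns, one of which would satisfy the same inequality.

Put $m=nj-k$, and choose distinct points $x_1,\dots,x_m$ in $(D\cap F^{-1}D)\setminus\{y\}$. Each of the lists
$$(T^{-j}F^ky,\ Fx_1,\dots,Fx_m),\qquad(x_1,\dots,x_m,\ y)$$
consists of $m+1$ distinct points of $D$. Since $D$ is open and connected, some $\Phi$ sends the first list to the second. For $G=\Phi F$ we get $G^{nj}y=G^{k+m}y=T^jy$. So $y$ is periodic for $T^{-1}G^n$. Brouwer's theorem then contradicts Step 1.

If $f|_I$ is non-wandering, Step 2 is already a contradiction. In general we need one more step.

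*Step 3: a perturbation that keeps the ends related.*

By Lemma 8 there is $r\in R(F)$, and $r>1/n$. Choose three sequences of finite $f$-orbit segments:

- one going from ever smaller neighborhoods of the upper end of $I$ to ever smaller neighborhoods of its lower end;
- one going the opposite way;
- one witnessing $r\in R(F)$.

By Step 2, the number of points that a segment has in $U$ is uniformly bounded. Pass to subsequences along which these points converge to a finite set $\Sigma\subset\overline U$.

The open set $D\setminus\pi^{-1}\Sigma$ is connected and contains a pair $z,Fz$. Choose $\Phi$ compactly supported in this set with $\Phi(Fz)=z$, and put $G=\Phi F$. All but finitely many of the chosen segments avoid the projected support of $\Phi$, so they survive the perturbation. Hence the ends of $I$ are still Birkhoff related, and $r\in R(G)$. Also $0\in R(G)$, because $Gz=z$.

Since $0<1/n<r$, Lemma 8 gives a fixed point of $T^{-1}G^n$. This contradicts Step 1. ∎

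*End of the proof of Theorem 2.* Let $p/q\in(a,b)$. By Proposition 9 and Lemma 8 with $g=f$, the rational $p/q$ is realized in $\hat I$. By (2) it is not realized in a collar, so it is realized in $I$. The other properties of $I$ hold by hypothesis in case 1, and by Lemma 7 in case 2. ∎
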